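\documentclass[12pt,prd,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\result}[2]{\par\vskip 0.1in\noindent\textbf{Theorem #1.} \textit{#2}\par\vskip 0.1in}

\begin{document}

\title{A Necessary and Sufficient Condition for Spontaneous CP Violation,\\ at Tree Level and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haber and Surujon showed that tree-level spontaneous CP violation requires the number $N_s$ of inequivalent spurions to exceed the rank $r$ of their charge vectors. We obtain a condition that is necessary and sufficient, and that holds in the full lattice-regularized quantum theory of any number of complex scalars. We assume that terms with the same charge vector have the same sign. Spontaneous CP violation is then possible if and only if the signs are \textit{frustrated}, meaning that no rephasing makes all the phase-dependent couplings negative. Unfrustrated theories conserve CP in every vacuum, at any coupling strength and any lattice spacing. Every frustrated sign pattern breaks CP on an open set of couplings. For a renormalizable scalar theory defined by a rephasing symmetry, it follows without any assumption on the signs that $N_s>r$ is the exact non-perturbative criterion. We also find the exact number of independent tree-level vacuum phases for each sign pattern. Finally, we show that the criterion does not extend to fermions, by giving a Yukawa model with $N_s=r$ that breaks CP at one loop.
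\end{abstract}

\maketitle

\section{Introduction}

It is not known whether the phase of the quark mixing matrix is a parameter of the Lagrangian or a property of the vacuum. The second possibility, spontaneous CP violation (SCPV), goes back to Lee~\cite{Lee} and underlies the Nelson-Barr solution of the strong CP problem~\cite{NB,BBP}. One would therefore like to read off from the form of a scalar potential whether it can break CP.

Haber and Surujon~\cite{HS} gave a model-independent test. Each phase-dependent term in the potential has a coefficient, or spurion, with a vector of charges under the rephasings of the fields. If there are $N_s$ inequivalent charge vectors, of rank $r$, then SCPV requires $N_s>r$. They also counted $r-r'$ potential CP-violating phases, where $r'$ is the number of charge vectors that are independent of all the others. Branco and Ivanov~\cite{BI} studied multi-doublet models with rephasing symmetries. They extended the necessary condition to vacua in which some vacuum expectation values (VEVs) vanish, provided there are no extra massless scalars, and they found CP-violating stationary points when $N_s>r$. Liu, Nakagawa, Nakai and Wang~\cite{LNNW} carried the necessary condition over to supersymmetric theories.

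These criteria concern the classical potential, and the role of radiative effects was left open in~\cite{HS}. The counting argument cannot simply be repeated for the effective potential. Loops generate operators carrying all integer combinations of the original charges, so the effective potential has $N_s>r$ even if the classical one does not. The Georgi-Pais theorem~\cite{GP} protects a CP-conserving minimum in perturbation theory when there are no massless scalars. It does not decide what happens along flat directions or at strong coupling.

In this paper we settle the question for scalar theories, defined non-perturbatively on a lattice. The deciding property is whether the signs of the spurions are frustrated. We prove three statements.
\begin{enumerate}
\item If the signs are unfrustrated, every vacuum of the quantum theory conserves CP, for all values of the couplings. This covers $N_s=r$, and also $2^r$ of the $2^{N_s}$ sign patterns when $N_s>r$.
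\item If the signs are frustrated, CP is broken on an open set of couplings, both at the global minimum of the potential and in the quantum theory.
\item At tree level, the number of independent vacuum phases is the total rank of the frustrated blocks of spurions. Its maximum over the signs is $r-r'$.
\end{enumerate}

Several of the ideas we use have earlier sources. Frustration~\cite{Toulouse} is a familiar cause of time-reversal breaking in multicomponent superconductors, where Josephson couplings have been classified by signed graphs at the mean-field level~\cite{WB}. For ferromagnetic spins of fixed length, correlation inequalities~\cite{Ginibre,MMP} determine the translation-invariant states at those temperatures where the free energy is differentiable~\cite{Pfister}. Our first statement needs no differentiability, so it also holds at first-order transitions, and it allows the moduli of the fields to fluctuate with interactions of either sign. Its proof borrows the idea of Vafa and Witten~\cite{VW} that an imaginary source cannot increase a partition function with positive weights. That idea does not apply in the original field variables, where a CP-odd scalar source is real. We apply it after a Fourier transform in the phases, and we supply a quantitative bound in place of the regularity assumption criticized in~\cite{AG}. The quantum part of the second statement uses the standard chessboard method~\cite{FILS,Biskup}.

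In Section II we define SCPV for the classical and the quantum theory. The conditions are derived in Section III. Section IV applies them to the two Higgs doublet model. Section V treats other models, including the fermionic counterexample, and Section VI contains our conclusions. The Peierls argument is given in Appendix A, and the count of phases is completed in Appendix B.

\section{Classical and Quantum Spontaneous CP Violation}

Consider $N$ complex scalars $\phi_j=\rho_je^{i\theta_j}$ with a polynomial potential
\begin{equation}\label{V}
V(\phi)=V_0(\rho)-\sum_{a=1}^{N_s}s_a\,w_a(\rho)\cos(q_a\cdot\theta),\qquad s_a=\pm1 .
\end{equation}
The charge vectors $q_a\in\Z^N$ are nonzero and inequivalent, i.e.\ $q_a\neq\pm q_b$ for $a\neq b$. We write $\rho^{[q]}=\prod_j\rho_j^{|q_j|}$ and $\|q\|=\sum_j|q_j|$. The function $V_0$ is any real polynomial in the $\rho_j^2$. Each $w_a$ is $\rho^{[q_a]}$ times a nonzero polynomial in the $\rho_j^2$ with non-negative coefficients. Thus our only restriction on a real potential is that monomials of equal charge, such as $\phi^2$ and $|\phi|^2\phi^2$, have the same sign. We assume stability, $V\geq c|\phi|^2-c'$ for some $c>0$.

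Let $L\subset\Z^N$ be the set of integer combinations of the $q_a$. It is a lattice of rank $r$. The rephasing symmetry group of $V$ is the compact group
\begin{equation}
G=\{\alpha\in(\mathbb{R}/2\pi\Z)^N:\ e^{iq_a\cdot\alpha}=1\ \text{for all }a\}.
\end{equation}
By duality of abelian groups, a charge vector is neutral under $G$ if and only if it lies in $L$.

As in~\cite{HS}, a \textit{CP symmetry} is any transformation $\phi(\vec x,t)\to X\phi^*(-\vec x,t)$ with $X\in{\rm U}(N)$ and $V(X\phi^*)=V(\phi)$. The matrix $X$ need not be diagonal, so the following definitions are basis independent.

\textbf{1. Tree-level SCPV}: A global minimum $\phi$ of $V$ violates CP if $X\phi^*\neq\phi$ for every CP symmetry.

\textbf{2. SCPV in the quantum theory}: We define the theory on the Euclidean lattice $\Z^D$ by the weight $e^{-S/\hbar}$, where in lattice units
\begin{equation}\label{S}
S=\sum_{\langle xy\rangle}|\phi(x)-\phi(y)|^2+\sum_xV(\phi(x)).
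\end{equation}
A \textit{vacuum} is an infinite-volume Gibbs measure that is invariant and ergodic under translations and has $\vev{|\phi|^2}<\infty$. Here ``Gibbs'' means that the fields in any finite region, given those outside it, are distributed with the weight $e^{-S/\hbar}$. We use the standard fact that a translation-invariant Gibbs measure is a unique mixture of ergodic measures, almost all of which are Gibbs~\cite[Ch.~14]{Georgii}.

A vacuum conserves CP if some CP symmetry preserves the expectation values of all bounded, local, parity-even operators. Otherwise it violates CP. The order parameters are thus scalars, as they are at tree level, and CP acts on them through $\phi\to X\phi^*$. We do not consider order parameters that are odd under spatial inversion.

\section{Necessary and Sufficient Conditions for Spontaneous CP Violation}

\subsection{A Single Complex Scalar}

Take $V=V_0+(b\phi^2+g\phi^4+{\rm h.c.})$, which has $N_s=2$ and $r=1$. In terms of $u=\cos2\theta$, the angular potential is $2b\rho^2u+2g\rho^4(2u^2-1)$. For $g>0$ it has an interior minimum when $|b|<4g\rho^2$, and CP is broken~\cite{HS}. For $g<0$ it is minimized at $u=\pm1$, whatever the value of $b$.

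The two cases have the same spurion count. They differ in that, for $g<0$, a single value of $\theta$ minimizes both terms. We shall see that this property survives quantization exactly, although the quantum theory generates all the harmonics $\cos2n\theta$.

\subsection{Multiple Complex Scalars and Frustration}

An integer relation $\sum_an_aq_a=0$ is called \textit{frustrated} if
\begin{equation}\label{frus}
\prod_as_a^{\,n_a}=-1 .
\end{equation}
The sign pattern $s$ is frustrated if it has a frustrated relation. A \textit{circuit} is a minimal linearly dependent set of charge vectors. It has a unique relation with coprime integer coefficients, up to sign, and we call the circuit frustrated if that relation is. We need three facts.

\textit{(i) The pattern is unfrustrated if and only if there is a $\bar\theta$ with $e^{iq_a\cdot\bar\theta}=s_a$ for all $a$.} Indeed, the absence of frustrated relations says precisely that $q_a\mapsto s_a$ defines a homomorphism $L\to\{\pm1\}$. Every character of $L$ extends to a character $q\mapsto e^{iq\cdot\bar\theta}$ of $\Z^N$. The converse is immediate.

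\textit{(ii) Exactly $2^r$ of the $2^{N_s}$ patterns are unfrustrated.} This is the number of homomorphisms from $L\cong\Z^r$ to $\{\pm1\}$. In particular, frustrated patterns exist if and only if $N_s>r$. To test a pattern, one writes the $q_a$ in a basis of $L$ and solves a linear system modulo 2.

\textit{(iii) A frustrated pattern has a frustrated circuit.} The $q_a$ generate $L$, so their coordinates in a basis of $L$ have rank $r$ modulo 2. Hence some set $B$ of $r$ charge vectors has an odd determinant $\Delta$. For each $a\notin B$, the set $B\cup\{a\}$ contains a unique circuit, with relation $n^{(a)}$. By Cramer's rule, $n^{(a)}_a$ divides $\Delta$. Any integer relation $n$ satisfies
\begin{equation}
\Delta\,n=\sum_{a\notin B}n_a\,\frac{\Delta}{n^{(a)}_a}\,n^{(a)},
\end{equation}
since the difference of the two sides is a relation supported on $B$. As $\Delta$ is odd, if $n$ is frustrated then so is one of the $n^{(a)}$.

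\subsection{Unfrustrated Spurions}

Suppose that $s$ is unfrustrated. By (i), the redefinition $\phi_j\to e^{i\bar\theta_j}\phi_j$ sets all $s_a=+1$, and we work in this basis.

At tree level, setting $\theta=0$ at fixed $\rho$ never raises $V$, so some global minimum is real. At a global minimum with no vanishing VEV, all $\cos(q_a\cdot\theta)=1$. Such a point is fixed by the CP symmetry $X={\rm diag}(e^{2i\theta_j})$. If some VEVs vanish, there can be flat directions along which CP is violated, and only the quantum theory can decide the outcome.

In the quantum theory, the phase-dependent part of the weight is
\begin{equation}\label{weight}
\prod_e\exp(K_e\cos\chi_e),\qquad K_e\geq0 .
\end{equation}
The label $e$ runs over two kinds of terms,
\begin{equation}\label{terms}
\begin{aligned}
\chi_e&=\theta_j(x)-\theta_j(y), & K_e&=2\rho_j(x)\rho_j(y)/\hbar,\\
\chi_e&=q_a\cdot\theta(x), & K_e&=w_a(\rho(x))/\hbar .
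\end{aligned}
\end{equation}
We first show that, in any system of the form (\ref{weight}), a CP-odd source has an effect of second order in its strength, uniformly in the volume.

\textbf{Lemma.} \textit{Let $\vev{\cdot}_K$ be the average over finitely many angles with the weight (\ref{weight}), where the $\chi_e$ are integer combinations of the angles. Let $E_1,\dots,E_M$ be disjoint sets of at most $\ell$ terms each, on which $\kappa\leq K_e\leq1/\kappa$ for some $\kappa>0$. Let $\psi_i=\sum_{e\in E_i}m_e\chi_e$, with integers $|m_e|\leq\ell$. Then there is a constant $C$, depending only on $\ell$ and $\kappa$, such that for all real $t_i$,}
\begin{equation}\label{lemma}
\Big\langle\prod_{i=1}^M(1+t_i\sin\psi_i)\Big\rangle_K\leq\exp\Big(C\sum_{i=1}^Mt_i^2\Big).
\end{equation}

\textit{Proof.} Expand each factor of the weight as $e^{K\cos\chi}=\sum_nI_n(K)e^{in\chi}$, where the modified Bessel functions $I_n=I_{-n}$ are positive for $K>0$. Integrating over the angles restricts the integers $n=(n_e)$ to the set $\mathcal J$ on which $\sum_en_e\chi_e$ vanishes identically. The partition function is therefore
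\begin{equation}
Z=\sum_{n\in\mathcal J}W(n),\qquad W(n)=\prod_eI_{n_e}(K_e)\geq0 .
\end{equation}
Multiplication by $e^{\pm i\psi_i}$ shifts the Bessel indices in $E_i$ by $\mp m_e$. Since the $E_i$ are disjoint,
\begin{equation}\label{dual}
Z\,\Big\langle\prod_i(1+t_i\sin\psi_i)\Big\rangle_K=\sum_{n\in\mathcal J}W(n)\prod_i\big[1-\mathrm{i}\,t_i\,g_i(n)\big],
\end{equation}
where
\begin{equation}
g_i(n)=\frac12\left[\prod_{e\in E_i}\frac{I_{n_e-m_e}(K_e)}{I_{n_e}(K_e)}-\prod_{e\in E_i}\frac{I_{n_e+m_e}(K_e)}{I_{n_e}(K_e)}\right]
\end{equation}
is real. In the variables $n$ the source is thus purely imaginary, and $|1-\mathrm{i}\,t_ig_i|\leq1+\frac12t_i^2g_i^2$.

It remains to control $g_i$. The function $I_n$ decreases with $|n|$ and obeys $I_{n-1}=I_{n+1}+(2n/K)I_n$. Hence $I_{n\pm1}/I_n\leq1+2|n|/K$. Iterating this at most $\ell$ times for each term gives
\begin{equation}
\tfrac12g_i(n)^2\leq C_1P_i(n),\qquad P_i(n)=\prod_{e\in E_i}(1+n_e^2)^\ell ,
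\end{equation}
with $C_1=C_1(\ell,\kappa)$. The numbers $(1+n^2)^\ell I_n(K)$ are the Fourier coefficients of
\begin{equation}
(1-\partial_\chi^2)^\ell\,e^{K\cos\chi}=h_K(\chi)\,e^{K\cos\chi}.
\end{equation}
Here $h_K$ is a polynomial in $K$, $\cos\chi$ and $\sin\chi$, so $|h_K|\leq C_2$ for some $C_2(\ell,\kappa)\geq1$. Transforming back to the angles, we bound the absolute value of (\ref{dual}) by
\begin{align}
\sum_{n\in\mathcal J}W(n)\prod_i\big[1+C_1t_i^2P_i(n)\big]
&=Z\,\Big\langle\prod_i\Big[1+C_1t_i^2\prod_{e\in E_i}h_{K_e}(\chi_e)\Big]\Big\rangle_K\nonumber\\
&\leq Z\prod_i\big(1+C_1C_2^\ell\,t_i^2\big).
\end{align}
All the sums converge absolutely, and (\ref{lemma}) follows with $C=C_1C_2^\ell$. \hfill$\square$

\vskip 0.1in
Now let $\mu$ be any vacuum. Consider a CP-odd operator that is neutral under $G$,
\begin{equation}\label{F}
F=f(\rho)\sin\psi,\qquad\psi=\sum_{x\in Q}m(x)\cdot\theta(x),\qquad\sum_{x\in Q}m(x)\in L .
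\end{equation}
Here $Q$ is a finite cube and $m(x)\in\Z^N$. The real function $f$ depends continuously on the moduli in $Q$, satisfies $|f|\leq1$, and vanishes unless all these moduli lie in a fixed compact subset of $(0,\infty)$.

The angle $\psi$ is an integer combination of the $\chi_e$ inside $Q$. To see this, use the bond terms in (\ref{terms}) to move all the charges to one site, where their sum is an integer combination of the $q_a$. Moreover, whenever $f\neq0$, all the $K_e$ inside $Q$ lie in a fixed interval $[\kappa,1/\kappa]$.

Tile a large cube $\Lambda$ by $M$ translates of $Q$, and let $F_i=f_i\sin\psi_i$ be the corresponding translates of $F$. Condition on all the moduli and on the phases outside $\Lambda$. The phases in $\Lambda$ then have the weight (\ref{weight}), together with the bond terms that cross the boundary. Let $K_\partial$ be the sum of the $K_e$ over these crossing terms. Dropping them changes the normalized density by at most a factor $e^{2K_\partial}$. We apply the Lemma with $t_i=tf_i$, omitting the cubes where $f_i=0$. For $|t|\leq\frac12$ this gives
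\begin{equation}\label{cond}
\Big\langle\prod_i(1+tF_i)\Big\rangle_{\rm cond}\leq\exp\big(2K_\partial+Ct^2M\big).
\end{equation}
The constant $C$ does not depend on the values of the moduli. This is why $V_0$ can be arbitrary.

Take the logarithm of (\ref{cond}), use Jensen's inequality and $\ln(1+x)\geq x-x^2$ for $|x|\leq\frac12$, and average over the conditioning. By translation invariance,
\begin{equation}
t\vev{F}_\mu\leq(C+1)t^2+\frac{2\vev{K_\partial}_\mu}{M}.
\end{equation}
Since $\vev{|\phi|^2}_\mu<\infty$, the quantity $\vev{K_\partial}_\mu$ grows only like the surface of $\Lambda$, and the last term vanishes as $M\to\infty$. Dividing by $t$ and letting $t\to0$ from either side, we find
\begin{equation}\label{zero}
\vev{F}_\mu=0 .
\end{equation}

The vacuum may well break $G$, so we must still identify the CP symmetry that it preserves. Let $\bar\mu$ be the average of $\mu$ over $G$, and let $\mu^*$ be the image of $\mu$ under $\phi\to\phi^*$. In the state $\bar\mu$, the expectation value of $f(\rho)e^{i\psi}$ vanishes if the total charge is not in $L$. If the total charge is in $L$, it is real by (\ref{zero}). These expectation values determine the measure, because the moduli are almost surely nonzero. Hence $\bar\mu$ is invariant under conjugation, which means that $\mu$ and $\mu^*$ have the same average over $G$. Both are ergodic, so by uniqueness of the ergodic decomposition their $G$-orbits coincide. We have proved the following.

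\result{1}{If the signs are unfrustrated, then every vacuum is invariant under $\phi_j\to e^{i\alpha_j}\phi_j^*$ for some $\alpha\in G$, and so conserves CP. This holds for every stable potential (\ref{V}), every $\hbar>0$ and every dimension $D$.}

The proof has three direct extensions.

\textit{Finite temperature.} One lattice direction may be periodic. The cubes are then replaced by boxes that wrap around it.

\textit{Spectators.} The functions $V_0$ and $w_a$ may depend continuously on other bosonic fields with a real local action, as long as $w_a>0$ when all $\rho_j>0$. One conditions on these fields together with the moduli, and includes them among the arguments of $f$. The symmetry obtained acts on the $\phi_j$ alone.

\textit{Abelian gauge fields.} The $\phi_j$ may be coupled to compact U(1) gauge fields on $\Z^D$ with the Wilson action. The link angles join the $\theta$'s, and the plaquettes join the terms (\ref{terms}), with $K_e>0$. Only gauge-invariant $\psi$ need be considered. After the scalar phases are removed from $\psi$ as above, what remains is a sum of closed loops, and hence of plaquettes.

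\subsection{Frustrated Spurions}

Suppose now that $s$ is frustrated. We first study the angular potential
\begin{equation}\label{U}
U_K(\theta)=-\sum_as_aK_a\cos(q_a\cdot\theta)
\end{equation}
for a frustrated circuit $\Gamma$, with $K_a=1$ on $\Gamma$ and the other terms absent. Let $n$ be the relation of $\Gamma$. Set $\gamma_a=q_a\cdot\theta$ if $s_a=1$, and $\gamma_a=q_a\cdot\theta-\pi$ otherwise. Because the $n_a$ are coprime, the only constraint on these angles is the one imposed by (\ref{frus}). Thus
\begin{equation}
U_K=-\sum_{a\in\Gamma}\cos\gamma_a,\qquad\sum_{a\in\Gamma}n_a\gamma_a\equiv\pi\pmod{2\pi}.
\end{equation}
If all $\sin\gamma_a$ vanish, then some $\gamma_a$ equals $\pi$, and $U_K\geq-|\Gamma|+2$.

Let $\nu=\sum_a|n_a|$. We have $\nu\geq|\Gamma|$, and also $\nu\geq3$ because the charges are nonzero and inequivalent. The trial point $\gamma_a=\pi\,{\rm sgn}(n_a)/\nu$ gives
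\begin{equation}
U_K\leq-|\Gamma|+\frac{\pi^2|\Gamma|}{2\nu^2}\leq-|\Gamma|+\frac{\pi^2}{6}<-|\Gamma|+2 .
\end{equation}
So the sines do not all vanish at a global minimum. Stationarity makes $\sin\gamma_a$ proportional to $n_a$, and therefore
\begin{equation}\label{sines}
\sin(q_a\cdot\theta)\neq0\quad\text{for all }a\in\Gamma,\text{ at every global minimum.}
\end{equation}
By compactness of the torus of phases, (\ref{sines}) persists when the remaining $K_a$ are given small positive values. We fix such values.

Next we restore the moduli. Choose distinct numbers $v_j>0$ and an even degree $2k\geq4$ with $2k\geq\|q_a\|$ for all $a$. Define $V_\epsilon=V_0+\epsilon V_1$ by
\begin{equation}\label{Veps}
V_0=(1+|\phi|^2)^{k-2}\sum_j(\rho_j^2-v_j^2)^2,\qquad
V_1=-\sum_as_aK_a\frac{\rho^{[q_a]}}{v^{[q_a]}}\cos(q_a\cdot\theta).
\end{equation}
For small $\epsilon>0$, the part of degree $2k$ is positive definite, so $V_\epsilon$ is stable. On the torus $T=\{\rho=v\}$ we have $V_0=0$ and $V_1=U_K$. A global minimum of $V_\epsilon$ satisfies $V_0+\epsilon V_1\leq\epsilon\min U_K$. Hence, as $\epsilon\to0$, the global minima accumulate only at minima of $U_K$ on $T$. Fix $b\in\Gamma$, and let $O=\rho^{[q_b]}e^{iq_b\cdot\theta}$ be the corresponding monomial. For small $\epsilon$, (\ref{sines}) shows that ${\rm Im}\,O\neq0$ at every global minimum.

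We must also exclude CP symmetries with non-diagonal $X$. Let $X_\epsilon$ be CP symmetries of $V_\epsilon$ along a sequence $\epsilon\to0$, and pass to a subsequence with $X_\epsilon\to X$. Then $\phi\to X\phi^*$ preserves $V_0$, so it maps $T$ isometrically onto itself. Averaging $\phi\phi^\dagger$ over $T$ shows that $X$ commutes with ${\rm diag}(v_j^2)$. Thus $X={\rm diag}(e^{i\alpha_j})$. For $\phi\in T$,
\begin{equation}
\epsilon V_1(\phi)=V_0(X_\epsilon\phi^*)+\epsilon V_1(X_\epsilon\phi^*)\geq\epsilon V_1(X_\epsilon\phi^*).
\end{equation}
In the limit, $U_K(\theta)\geq U_K(\alpha-\theta)$ for all $\theta$. The two sides have the same average, so they are equal, and comparing Fourier coefficients gives $\alpha\in G$. Consequently $O(X\phi^*)=O(\phi)^*$. It follows that, for small $\epsilon$, every CP symmetry of $V_\epsilon$ reverses the sign of ${\rm Im}\,O$ at every global minimum.

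Fix such an $\epsilon$. Then there are numbers $\eta_0,\delta>0$ and a neighborhood $\mathcal U$ of $V_\epsilon$, among real potentials of degree at most $2k$, with the following property:
\begin{quote}
$(\star)$ For each $V\in\mathcal U$, the set $\{V\leq\min V+\eta_0\}$ is the union of two compact sets $B_\pm$, on which $\pm{\rm Im}\,O>0$. They are at least a distance $\delta$ apart, and every CP symmetry of $V$ exchanges them.
\end{quote}
Indeed, otherwise we could find potentials tending to $V_\epsilon$, together with convergent sequences of near-minima and of CP symmetries. Their limits would be a global minimum and a CP symmetry of $V_\epsilon$ at which ${\rm Im}\,O$ either vanishes or keeps its sign. The distance bound follows from the resulting lower bound on $|{\rm Im}\,O|$.

Property $(\star)$ implies tree-level SCPV. In Appendix A we show that, for small $\hbar$, it also yields a vacuum in which $B_+$ and $B_-$ have different probabilities. We arrive at the converse of Theorem 1.

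\result{2}{If the signs are frustrated, there is a non-empty open set of potentials (\ref{V}) with these charges and signs, of degree $2k$, for which every global minimum violates CP. For $D\geq2$ there is an $\hbar_0>0$ such that each of these potentials has a CP-violating quantum vacuum for all $\hbar<\hbar_0$.}

The rescaling $\phi\to\sqrt\hbar\,\phi$ absorbs $\hbar$ into the couplings without changing any sign. So Theorem 2 also provides an open set of couplings at $\hbar=1$.

For renormalizable models defined by a symmetry, the assumption on the signs in (\ref{V}) can be dropped. Let the potential contain all monomials of degree at most four that are allowed by some group of rephasings. If two of them have the same charge $q\neq0$, then $\|q\|\leq2$. A monomial of charge $2q$ is then allowed as well, and $N_s>r$. Hence, when $N_s=r$, each charge occurs only once. Every real potential of the model then has the form (\ref{V}) and is unfrustrated, so Theorem 1 applies. When $N_s>r$, frustrated signs exist by (ii), and Theorem 2 applies with $k=2$.

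\result{3}{Consider the general renormalizable potential with real couplings for complex scalars with a given rephasing symmetry. In $D\geq2$, the lattice quantum theory has a CP-violating vacuum for some values of the couplings if and only if $N_s>r$.}

\subsection{The Number of CP-violating Phases}

We return to tree level and, as in~\cite{HS}, to minima with no vanishing VEV. Divide the spurions into \textit{blocks}, defined as the finest partition for which the spans of the parts form a direct sum. These are the connected components of the matroid of charge vectors. Call a block frustrated if it contains a frustrated relation, and let
\begin{equation}\label{d}
d(s)=\sum_{\text{frustrated blocks}}(\text{rank of the block}).
\end{equation}

The invariant angles $\beta_a=q_a\cdot\theta$ of different blocks can be varied independently. At fixed $\rho$, the blocks are therefore minimized separately. By (i), an unfrustrated block has $\cos\beta_a=s_a$ at a global minimum. The remaining angles lie on a torus of dimension $d(s)$. In Appendix B we show that they are not confined to any subset of measure zero.

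The blocks with one element are the $r'$ charge vectors that are independent of all the others, and they are never frustrated. Every other block is linearly dependent, so by (ii) its signs can be chosen to be frustrated. This gives the exact count.

\result{4}{As the couplings vary with fixed charges and signs, the angles $\beta_a$ at global minima with no vanishing VEV fill a subset of positive measure in a torus of dimension $d(s)$. The angles of the unfrustrated blocks equal $0$ or $\pi$. The maximum of $d(s)$ over all sign patterns is $r-r'$.}

For example, the charges $(2,0)$, $(4,0)$, $(0,2)$, $(0,4)$ have $r-r'=2$. The actual number of phases is the number of the two terms $\phi_1^4$, $\phi_2^4$ that have a positive coefficient.

\section{Example: The Two Higgs Doublet Model}

Let $B=\Phi_1^\dagger\Phi_2$. In the usual notation, the part of the potential that depends on the phases of the four components is contained in
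\begin{equation}
\lambda_4|B|^2+\Big[-m_{12}^2B+\tfrac12\lambda_5B^2+\big(\lambda_6\Phi_1^\dagger\Phi_1+\lambda_7\Phi_2^\dagger\Phi_2\big)B+{\rm h.c.}\Big].
\end{equation}
Along neutral directions this reduces to the problem of Section III.A, and frustration is the familiar tree-level requirement $\lambda_5>0$.

In the quantum theory all four components fluctuate. The bilinears $B$ and $\Phi_i^\dagger\Phi_i$ are sums of monomials with positive coefficients. Hence all $s_a=+1$ in the region
\begin{equation}\label{2hdm}
m_{12}^2\geq0,\qquad\lambda_4,\lambda_5,\lambda_6,\lambda_7\leq0 .
\end{equation}
By Theorem 1, there is no SCPV anywhere in this region, however strong the couplings are. The parameters $m_{11}^2$, $m_{22}^2$ and $\lambda_{1,2,3}$ are restricted only by stability. The test of~\cite{HS} does not exclude SCPV here even at tree level, since $N_s>r$.

This conclusion holds with hypercharge gauged, but with the SU(2) gauge coupling set to zero. Non-abelian links acting on the $\phi_j$ do not give a weight of the form (\ref{weight}).

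\section{Other Models}

\subsection{The Minimal Nelson-Barr Model}

In the model of~\cite{BBP}, the phase of a singlet $\phi$ enters the potential through
\begin{equation}
\big(b+b'|\phi|^2+b''H^\dagger H\big)\phi^2+g\phi^4+{\rm h.c.}
\end{equation}
Suppose that $b$, $b'$ and $b''$ have a common sign. The Higgs doublet and the electroweak gauge fields are then spectators in the sense of Section III.C. For $g<0$, the bosonic sector cannot generate a CP-violating phase for $\phi$ at any coupling strength.

\subsection{Flat Directions}

Consider six scalars $\phi_i$, $\xi_i$ with $i\in\Z_3$ and
\begin{equation}
V=V_0-\sum_iJ_i\big(\phi_i^2\,\xi_i^*\xi_{i+1}+{\rm h.c.}\big).
\end{equation}
This is the general renormalizable potential with its rephasing symmetry, and $N_s=r=3$. Choose $V_0$ so that $\vev{\phi_i}\neq0$ and $\vev{\xi_i}=0$ at tree level. The angle $2(\theta_1+\theta_2+\theta_3)$ is invariant under $G$, but it does not appear in the tree-level vacuum energy. Almost all classical minima therefore violate CP when the couplings are generic.

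The tree-level criteria do not cover this case, and the Georgi-Pais theorem allows either outcome because there is an extra massless scalar. Theorem 1 shows that quantum effects always select a CP-conserving vacuum.

\subsection{A Yukawa Model with $N_s=r$}

Fermions can reverse this conclusion. Take the graph in which two vertices are joined by three disjoint paths of four edges each. Put a Weyl fermion on each of its 11 vertices and a complex scalar on each of its 12 edges, with
\begin{equation}
\mathcal L\supset-\sum_{e=(uv)}\big(y_e\phi_e\psi_u\psi_v+{\rm h.c.}\big)-\sum_e\lambda_e\big(|\phi_e|^2-v_e^2\big)^2
\end{equation}
and real $y_e>0$. The model has a U(1)$^{11}$ symmetry. The shortest cycle of the graph has eight edges, so this symmetry forbids all other phase-dependent renormalizable terms. Each Yukawa coupling involves its own scalar. Thus $N_s=r=12$, even with the Yukawa couplings counted as spurions. All the phases are flat at tree level, and the one-loop scalar contribution does not depend on them.

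The graph is bipartite, so the fermions have a $5\times6$ Dirac mass matrix $\mathcal M$. First take $y_ev_e=m$ for all edges. Let $\vartheta_i$ be the alternating sum of the four phases along the $i$th path, and let $z=\sum_{i=1}^3e^{i\vartheta_i}$. The rows of $\mathcal M$ correspond to the two end vertices and the three midpoints. In $\mathcal M\mathcal M^\dagger$, the diagonal entries are $3m^2$ for the ends and $2m^2$ for the midpoints. The only other nonzero entries have modulus $m^2$ and connect an end to a midpoint. Eliminating the midpoints gives
\begin{equation}
\det(p^2+\mathcal M\mathcal M^\dagger)=(p^2+2m^2)\Big[(p^4+5m^2p^2+3m^4)^2-m^8|z|^2\Big].
\end{equation}
The phase-dependent part of the one-loop potential is therefore
\begin{equation}
\Delta V=-2\int\frac{d^4p}{(2\pi)^4}\,\ln\left[1-\frac{m^8|z|^2}{(p^4+5m^2p^2+3m^4)^2}\right].
\end{equation}
It is finite and increases strictly with $|z|$. Its minima are at $z=0$, where the invariant angles $\vartheta_i-\vartheta_j$ equal $\pm2\pi/3$. These minima are non-degenerate in the two invariant angles, so they move only slightly when the $v_e$ are made slightly unequal.

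With distinct $v_e$, every CP symmetry acts diagonally on the scalars, by the argument of Section III.D. It must also preserve the fermion spectrum for all values of the fields, so it reverses the $\vartheta_i-\vartheta_j$. The model thus breaks CP spontaneously at one loop, although $N_s=r$. The mechanism is the preference of fermions for flux $\pi$ through cycles whose length is a multiple of four~\cite{LL}. The three cycles of this graph cannot all have flux $\pi$.

\section{Conclusions and Future Directions}

For scalar theories of the form (\ref{V}), frustration of the spurion signs is necessary and sufficient for SCPV to be possible. Without it, neither loops nor strong coupling can break CP. With it, CP is broken on an open set of couplings, both classically and in the quantum theory. For renormalizable models defined by a rephasing symmetry, the Haber-Surujon inequality $N_s>r$ is therefore an exact non-perturbative criterion. Their count $r-r'$ is attained, and it is refined by (\ref{d}) once the signs are specified.

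Our quantum statements refer to the bare couplings of the lattice theory. Theorem 1 holds at every lattice spacing. Since $G$ is compact, its conclusion passes to any continuum limit of these vacua taken with real rescalings of the fields. Theorem 2 is proved at fixed lattice spacing, and we do not construct a continuum limit.

Some questions remain open. We have not treated scalars charged under a non-abelian gauge group, and it would be valuable to know whether the region (\ref{2hdm}) remains free of SCPV when SU(2) is gauged. We have also not classified potentials in which monomials of equal charge have opposite signs. Finally, Section V.C shows that a criterion for Yukawa theories must take account of the signs supplied by fermion loops.

\appendix

\section{CP-violating vacua of the lattice theory}

Let $V$ satisfy $(\star)$, and normalize $\min V=0$. The constants below can be chosen uniformly on $\mathcal U$, after shrinking $\mathcal U$ if necessary. We start on a periodic lattice $\Lambda$ of even side, with probability measure $P_\Lambda\propto e^{-S/\hbar}$ and $\hbar<1$.

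Call a unit cube \textit{good} if the fields at its $2^D$ corners all lie in $B_+$ or all lie in $B_-$. Otherwise call it \textit{bad}. The action (\ref{S}) couples only nearest neighbors and is invariant under reflections in planes of sites, so $P_\Lambda$ is reflection positive for these planes. Being bad is invariant under the reflections of a cube. For such an event, the chessboard estimate~\cite{FILS,Biskup} states that
\begin{equation}\label{chess}
P_\Lambda(n\text{ given distinct cubes are bad})\leq P_\Lambda(\text{all cubes are bad})^{n/|\Lambda|}.
\end{equation}
A bad cube contains either a site with $V>\eta_0$ or a bond with $|\phi(x)-\phi(y)|^2\geq\delta^2$. Each site or bond belongs to at most $2^D$ cubes. So if all cubes are bad, then $S\geq\eta|\Lambda|$, where $\eta=2^{-D}\min(\eta_0,\delta^2)$.

Choose a ball around one minimum of $V$, of volume $\omega$, so small that $S\leq\frac12\eta|\Lambda|$ when all the fields lie in it. The partition function is then at least $(\omega e^{-\eta/2\hbar})^{|\Lambda|}$. On the set $S\geq u|\Lambda|$ we have $e^{-S/\hbar}\leq e^{-(1/\hbar-1)u|\Lambda|}\prod_xe^{-V(\phi(x))}$. Hence
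\begin{equation}\label{tail}
P_\Lambda(S\geq u|\Lambda|)\leq\Big[A\,e^{-(1/\hbar-1)u+\eta/2\hbar}\Big]^{|\Lambda|},\qquad A=\omega^{-1}\!\int e^{-V}d^{2N}\!\phi .
\end{equation}
Setting $u=\eta$ bounds the right side of (\ref{chess}) by $\zeta^n$, where $\zeta=Ae^{\eta}e^{-\eta/2\hbar}$ tends to zero with $\hbar$.

Taking $u$ large in (\ref{tail}) bounds $\vev{S}/|\Lambda|$, and hence $\vev{|\phi|^2}$, uniformly in $\Lambda$. A subsequence of the $P_\Lambda$ therefore converges to a translation-invariant measure $\mu$ with $\vev{|\phi|^2}<\infty$. It is a Gibbs measure, because the conditional weights depend continuously on finitely many boundary fields. The bound $\zeta^n$ also holds for $\mu$, because being bad is an open condition.

Let $\sigma_x=\pm1$ if $\phi(x)\in B_\pm$, and $\sigma_x=0$ otherwise. Label each cube by its lowest corner. Good cubes that share a site have the same sign. Suppose that $x$ and $y$ lie in a common coordinate plane and that $\sigma_x\sigma_y\neq1$. Then no path of good cubes in this plane joins them.

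For $8\zeta<1$ there is almost surely no infinite chain of bad cubes in the plane, even when diagonal steps are allowed. So $x$ or $y$ is bad, or is surrounded by a closed chain of bad cubes. There are at most $n8^n$ such chains of length $n$ around a given point. Any two sites are connected by at most $D$ steps within coordinate planes. Thus, for all $x$ and $y$,
\begin{equation}
\mu(\sigma_x\sigma_y\neq1)\leq2D\sum_{n\geq1}n(8\zeta)^n .
\end{equation}
For small $\hbar$ the right side is below $\frac14$, so $\vev{\sigma_x\sigma_y}_\mu\geq\frac12$.

By the ergodic theorem, the spatial average of $\sigma$ then has mean square at least $\frac12$. Hence a set of ergodic components of $\mu$ of positive weight has $\vev{\sigma_0}\neq0$, and almost all of these components are vacua. Every CP symmetry exchanges $B_+$ with $B_-$, and so reverses the parity-even operator $\sigma_0$. These vacua violate CP, which completes the proof of Theorem 2.

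\section{Attaining the number of phases}

For a set $E$ of spurions, let $T_E$ be the torus of angle vectors $(\beta_a)_{a\in E}$. Its dimension is the rank $r_E$. Let $R_E$ be the space of real linear relations among the $q_a$ with $a\in E$. Its dimension is $|E|-r_E$.

At a stationary point of the potential (\ref{U}), restricted to $E$, the vector $y_a=s_aK_a\sin\beta_a$ lies in $R_E$. If none of the sines vanishes, then
\begin{equation}\label{param}
K_a=\frac{y_a}{s_a\sin\beta_a}.
\end{equation}
This is a smooth map $(\beta,y)\mapsto K$ between manifolds of the same dimension $|E|$, so it sends sets of measure zero to sets of measure zero. Consequently, given a set of measure zero in $T_E$, almost no $K$ has a stationary point in that set at which all the sines are nonzero.

Call $E$ \textit{active} if there are couplings $K_a>0$, $a\in E$, such that all $\sin\beta_a\neq0$ at every global minimum of $U_K$. By compactness, the set of such $K$ is open. By (\ref{sines}), a frustrated circuit is active. We now show that every frustrated block is active. By (iii) it contains a frustrated circuit, so it suffices to enlarge any non-empty active proper subset $E$ of the block.

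Let $\mathcal W$ be the span of $E$, and consider the relations modulo $\mathcal W$ among the other charge vectors of the block. These relations are spanned by the ones with minimal support. If each minimal one held exactly, and not just modulo $\mathcal W$, the span of the other vectors would meet $\mathcal W$ only at zero, and the block would split. So there is a set $\Gamma$ in the block, disjoint from $E$ and minimally dependent modulo $\mathcal W$, with
\begin{equation}
u=\sum_{a\in\Gamma}n_aq_a\in\mathcal W,\qquad u\neq0 .
\end{equation}
We scale the $n_a$ so that they are integers and $u$ is an integer combination of the charges in $E$. The condition $\sin(u\cdot\theta)=0$ then defines a set of measure zero in $T_E$. By (\ref{param}), we can choose $K$ on $E$ so that every global minimum has $\sin(u\cdot\theta)\neq0$, as well as $\sin\beta_a\neq0$ for all $a\in E$.

Now turn on a small common coupling on $\Gamma$. These inequalities persist at the new global minima. Stationarity modulo $\mathcal W$, together with the minimality of $\Gamma$, gives $s_a\sin\beta_a=\lambda n_a$ for all $a\in\Gamma$. If $\lambda$ were zero, all these $\beta_a$ would be multiples of $\pi$, and so would $u\cdot\theta$. Hence $\lambda\neq0$, and $E\cup\Gamma$ is active. By induction, the whole block is active.

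Finally, let $E$ be the union of the frustrated blocks, so that $r_E=d(s)$. Choose $K$ as above on each of them, and set $K_a=1$ elsewhere. Consider the potentials
\begin{equation}
V=V_0+\sum_jM_j\rho_j^2-\sum_as_aJ_a\rho^{[q_a]}\cos\beta_a ,
\end{equation}
with $V_0$ as in (\ref{Veps}). Fix a small $\epsilon$, and let $(J,M)$ range over a small open set around $J_a=\epsilon K_a/v^{[q_a]}$, $M_j=0$. As in Section III.D, all global minima then have $\rho_j>0$, and $\sin\beta_a\neq0$ for $a\in E$.

At such a minimum, (\ref{param}) determines the $J_a$ with $a\in E$ from $(\beta,y,\rho)$, and the $N$ radial equations then determine the $M_j$. So the open set of couplings is covered by the image of a smooth map
\begin{equation}
\big(\beta\in T_E,\ y\in R_E,\ \rho,\ (J_a)_{a\notin E}\big)\longmapsto(J,M),
\end{equation}
with $\beta$ restricted to the attained values. Both sides have dimension $N_s+N$. If the attained $\beta$ had measure zero in $T_E$, this open set would have measure zero, which is impossible. This completes the proof of Theorem 4.

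\end{document}
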